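\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\boldsymbol{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fA}{\mathfrak{A}}
\renewcommand{\phi}{\varphi}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\supp}{\operatorname{supp}}

\title[The index formula for Morin homomorphisms]
{A short proof of the index formula for Morin homomorphisms
of the tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saji, Umehara and Yamada expressed the Euler number of an oriented
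vector bundle $\E$ of rank $2m$ over a closed oriented $2m$-manifold
$M$ in terms of the singular strata of a Morin homomorphism
$\phi:TM\to\E$.

We give a short proof of their formula, which needs no induction on the
dimension or on the depth of the singularities. A partition of unity
gives a vector field $X$ which, near each stratum, fixes the functions
defining that stratum. The section $\phi(X)$ then has the same zeros as
$X$, and its index at a zero on the stratum of codimension $k$ is read
off from the function $t^{k+1}$ of one variable.
\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be an oriented vector bundle of rank $n$ over a closed oriented
$n$-manifold $M$, and let $\chi^{}_{\E}$ be its Euler number. A bundle
homomorphism $\phi:TM\to\E$ divides $M$ into its singular set and two
open sets $M_+$ and $M_-$, on which it preserves and reverses the
orientation, respectively. For coherent tangent bundles over surfaces,
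Saji, Umehara and Yamada \cite{SUY1,SUY2} obtained the Gauss--Bonnet
type formula
\begin{equation}\label{eq:two}
 \chi^{}_{\E}=\chi(M_+)-\chi(M_-)+\#\fA_3^+-\#\fA_3^-,
\end{equation}
where $\fA_3^{\pm}$ are the sets of positive and negative $A_3$-points
(the swallowtails, in the case of a wave front).

In \cite{SUY}, they extended \eqref{eq:two} to all even dimensions and
to all \emph{Morin homomorphisms}, that is, homomorphisms whose singular
points are of types $A_2,\dots,A_{n+1}$. The set $\fA_{k+1}$ of
$A_{k+1}$-points has codimension $k$, and for even $k$ it splits into a
positive part $\fA_{k+1}^+$ and a negative part $\fA_{k+1}^-$
(see Section~\ref{sec:prelim} for the definitions).

\begin{theorem}[\cite{SUY}]\label{thm:main}
Let $M$ be a closed oriented manifold of dimension $n=2m\ge2$, let $\E$
be an oriented vector bundle of rank $n$ over $M$, and let
$\phi:TM\to\E$ be a Morin homomorphism. Then
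\begin{equation}\label{eq:main}
 \chi^{}_{\E}=\chi(M_+)-\chi(M_-)
 +\sum_{j=1}^m\Bigl(\chi(\fA_{2j+1}^+)-\chi(\fA_{2j+1}^-)\Bigr).
\end{equation}
\end{theorem}

When $\phi$ is the differential of a map, the formula goes back to Quine
\cite{Q} for $n=2$, and to Nakai and Dutertre--Fukui in general
(cf.\ \cite{N,DF}). The latter authors integrate along the fibers of
the map by means of Viro's calculus \cite{V}, so their method needs a
target manifold. For general $\phi$, the only earlier proof we know is
that of \cite{SUY}. It develops a theory of reductions of $\phi$ to
its singular set, constructs a `characteristic vector field' by
induction on the depth of the singularities, treats the case $n=2$ by
separate Jacobian computations, and concludes by induction on $m$.

The purpose of this paper is to replace these steps by one construction
and one local computation. Let $\lambda$ be the determinant of $\phi$,
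and let $\lambda^{(i)}=\eta^i\lambda$ be its derivatives along a vector
field $\eta$ extending the kernel of $\phi$. We take a vector field $X$
such that, for every $i$,
\begin{equation}\label{eq:intro}
 X\lambda^{(i)}=\lambda^{(i)}
 \qquad\text{near the set }\{\lambda^{(0)}=\dots=\lambda^{(i)}=0\}.
\end{equation}
These conditions are affine in $X$, so a partition of unity solves them.
Near an $A_{k+1}$-point, the section $Y:=\phi(X)$ can vanish only where
$X$ is a multiple $t\eta$ of $\eta$. There \eqref{eq:intro} reads
$\lambda^{(i)}=t\lambda^{(i+1)}$ for $i<k$, and so
\[
 \lambda=t^k\lambda^{(k)}.
\]
This identity locates the zeros of $Y$ and gives their indices. The sum
of the indices is \eqref{eq:main}.

The plan of counting the zeros of a section $\phi(X)$ by the
Poincar\'e--Hopf theorem is taken from \cite{SUY}, as is the local frame
of $\E$ used in Section~\ref{sec:proof}. The vector field is different:
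that of \cite{SUY} has no zeros on the singular set, whereas ours is
tangent to every stratum. Vector fields which are tangent to the strata
of a stratification and point away from the smaller strata are due to
M.-H.~Schwartz \cite{Sc} (see also Simon \cite{Si}), and we borrow her
word `radial'. Patching vector fields under affine constraints is
familiar from Mather's controlled vector fields \cite{Ma}. The weights
$0$ and $\pm1$ which appear below are, for maps, the local degrees of
the Morin germs (cf.\ \cite{DF}). What is added here is the choice
\eqref{eq:intro} and the computation that it allows.

The paper is organized as follows. In Section~\ref{sec:prelim}, we give
the definitions and state the three textbook theorems that we use. No
result of \cite{SUY} is assumed. We construct $X$ in
Section~\ref{sec:radial}, and prove Theorem~\ref{thm:main} in
Section~\ref{sec:proof}. Two known consequences are recorded in
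Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

All objects are of class $C^\infty$. Let $\Omega$ and $\mu$ be positive
volume forms on $TM$ and $\E$, and define $\lambda:M\to\R$ by
$\phi^*\mu=\lambda\Omega$. Then $M_\pm=\{\pm\lambda>0\}$, and the
singular set of $\phi$ is $\Sigma_1:=\{\lambda=0\}$. We suppose that
$\phi$ is \emph{non-degenerate}, that is, $d\lambda\neq0$ at each point
of $\Sigma_1$. Then $\Sigma_1$ is a compact hypersurface, and a function
vanishing on it is locally divisible by $\lambda$. The differential of
the determinant vanishes at matrices of corank at least two, so the
kernel of $\phi$ is a line field along $\Sigma_1$.

A local vector field $\eta$ which spans this kernel at the points of
$\Sigma_1$ is called an \emph{extended null vector field}. We set
$\lambda^{(0)}:=\lambda$ and $\lambda^{(i+1)}:=\eta\lambda^{(i)}$.

\begin{definition}[\cite{SUY}]\label{def:Ak}
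A point $p\in\Sigma_1$ is an \emph{$A_{k+1}$-point} $(1\le k\le n)$ if
\[
 \lambda^{(0)}(p)=\dots=\lambda^{(k-1)}(p)=0,\qquad
 \lambda^{(k)}(p)\ne0,
\]
and $d\lambda^{(0)},\dots,d\lambda^{(k-1)}$ are linearly independent at
$p$. For even $k$, it is \emph{positive} or \emph{negative} according to
the sign of $\lambda^{(k)}(p)$. A non-degenerate $\phi$ is a
\emph{Morin homomorphism} if each of its singular points is an
$A_{k+1}$-point for some $k$.
\end{definition}

\begin{lemma}\label{lem:indep}
These notions do not depend on the choice of $\Omega$, $\mu$ and $\eta$.
\end{lemma}

\begin{proof}
Near $p$, other choices give $\tilde\lambda=\sigma\lambda$ and
$\tilde\eta=a\eta+\lambda V$, where $\sigma>0$, $a\neq0$, and $V$ is a
vector field. Let $I_i$ be the ideal of function germs at $p$ generated
by $\lambda^{(0)},\dots,\lambda^{(i-1)}$, with $I_0=0$. Since
$\tilde\eta I_i\subset I_{i+1}$, repeated differentiation gives
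\[
 \tilde\eta^{\,i}\tilde\lambda\equiv\sigma a^i\lambda^{(i)}\pmod{I_i}
 \qquad(i\ge0).
\]
So the two sequences of derivatives are related by an invertible
triangular matrix of functions, whose diagonal entries $\sigma a^i$ are
positive for even $i$.
\end{proof}

From now on, $\phi$ is a Morin homomorphism. We fix a Riemannian metric
on $M$, extend the kernel of $\phi$ to a line field on a tubular
neighborhood of $\Sigma_1$, and always take $\eta$ to be a local unit
section of this line field. Replacing $\eta$ by $-\eta$ multiplies
$\lambda^{(i)}$ by $(-1)^i$. Hence the equations $\lambda^{(i)}=0$ and
$X\lambda^{(i)}=\lambda^{(i)}$, for a vector field $X$, make sense on
the whole neighborhood, and so does the function $\lambda^{(i)}$ when
$i$ is even. We set
\[
 \Sigma_0:=M,\qquad
 \Sigma_k:=\{\lambda^{(0)}=\dots=\lambda^{(k-1)}=0\}\quad(k\ge1).
\]
These sets are compact, and $\Sigma_{n+1}$ is empty. With the
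conventions $\fA_1:=M\setminus\Sigma_1$ and $\fA_1^\pm:=M_\pm$, we have
\[
 \fA_{k+1}=\Sigma_k\setminus\Sigma_{k+1}\quad(0\le k\le n),\qquad
 \fA_{k+1}^\pm=\{q\in\Sigma_k\,;\,\pm\lambda^{(k)}(q)>0\}
 \quad(k\text{ even}).
\]

\begin{definition}
A chart $(U;x_1,\dots,x_n)$ is \emph{adapted of order $k$}
$(0\le k\le n)$ if $x_j=\lambda^{(j-1)}$ for $1\le j\le k$, and
$\lambda^{(k)}$ has no zeros on $U$. When $k\ge1$, it is understood that
$\eta$ has been chosen on $U$.
\end{definition}

By Definition~\ref{def:Ak}, each point of $\fA_{k+1}$ lies in such a
chart. In it,
\begin{equation}\label{eq:chart}
 U\cap\Sigma_{k+1}=\emptyset,\qquad
 U\cap\fA_{k+1}=\{x_1=\dots=x_k=0\}.
\end{equation}
In particular, $\fA_{k+1}$ is a submanifold of codimension $k$.

The \emph{index} $\ind_p$ of a section of $\E$ or $TM$ at an isolated
zero $p$ is the local degree at $p$ of the $\R^n$-valued map formed by
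its components in a positive frame. A vector field is \emph{generic} if
the Jacobian of its components is non-zero at each of its zeros; the
index is then the sign of this Jacobian. We use the following facts.
\begin{enumerate}
\item[(A)] If a section $Y$ of $\E$ has finitely many zeros, then
 $\chi^{}_\E=\sum_p\ind_pY$ \cite[\S11]{BT}.
\item[(B)] (Poincar\'e--Hopf.) If a vector field on a compact manifold
 $N$, orientable or not, has isolated zeros and points outward along
 $\partial N$, then its indices add up to $\chi(N)$ \cite[\S6]{Mi}.
\item[(C)] (Transversality.) If a smooth family of vector fields $X_c$
 $(c\in\R^d)$ is transversal to the zero section as a map
 $M\times\R^d\to TM$, then $X_c$ is generic for almost every $c$
 \cite[Chapter~2, \S3]{GP}.
\end{enumerate}

\section{Radial vector fields}\label{sec:radial}

\begin{definition}
A vector field $X$ on $M$ is \emph{radial} if, for each
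$i=0,\dots,n-1$,
\begin{equation}\label{eq:radial}
 X\lambda^{(i)}=\lambda^{(i)}
\end{equation}
holds on some neighborhood of $\Sigma_{i+1}$ in $M$.
\end{definition}

Near a point of $\fA_{k+1}$, equation \eqref{eq:radial} holds for all
$i<k$. So near that point, in an adapted chart of order $k$, a radial
vector field has the form
\begin{equation}\label{eq:form}
 X=\sum_{j\le k}x_j\frac{\partial}{\partial x_j}
  +\sum_{j>k}\xi_j\frac{\partial}{\partial x_j}.
\end{equation}

\begin{proposition}\label{prop:exist}
There exists a generic radial vector field.
\end{proposition}

\begin{proof}
Cover $M$ by finitely many adapted charts
$(U_\alpha;x^\alpha_1,\dots,x^\alpha_n)$ of orders $k_\alpha$, and take
a partition of unity $\{\rho_\alpha\}$ with
$\supp\rho_\alpha\subset U_\alpha$. For real constants
$c=(c^\alpha_j)$, we set
\[
 X_c:=\sum_\alpha\rho_\alpha\biggl(
   \sum_{j\le k_\alpha}x^\alpha_j\frac{\partial}{\partial x^\alpha_j}
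  +\sum_{j>k_\alpha}c^\alpha_j\frac{\partial}{\partial x^\alpha_j}
 \biggr).
\]
If $k_\alpha>i$, then $\lambda^{(i)}=\pm x^\alpha_{i+1}$, and so the
vector field in the parentheses satisfies \eqref{eq:radial}. Therefore
\begin{equation}\label{eq:patch}
 X_c\lambda^{(i)}=\lambda^{(i)}\ \text{ at }q,\quad
 \text{provided that $k_\alpha>i$ whenever $\rho_\alpha(q)>0$.}
\end{equation}
The compact set $\bigcup_{k_\alpha\le i}\supp\rho_\alpha$ does not meet
$\Sigma_{i+1}$, by \eqref{eq:chart}, and \eqref{eq:patch} applies on its
complement. Hence $X_c$ is radial, with neighborhoods independent
of $c$.

Suppose that $X_c$ vanishes at $q\in\fA_{k+1}$. By \eqref{eq:chart},
each $\alpha$ with $\rho_\alpha(q)>0$ has $k_\alpha\ge k$. Since
$X_c\lambda^{(k)}(q)=0\ne\lambda^{(k)}(q)$, it follows from
\eqref{eq:patch} that one of them has $k_\alpha=k$. In that chart, $X_c$
has the form \eqref{eq:form} near $q$. The Jacobi matrix at $(q,c)$ of
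its $n$ components with respect to the $n$ variables
$x^\alpha_1,\dots,x^\alpha_k,c^\alpha_{k+1},\dots,c^\alpha_n$ is thus
\[
 \begin{pmatrix} \mathbf 1_k&0\\ *&\rho_\alpha(q)\mathbf 1_{n-k}
 \end{pmatrix},
\]
which is invertible. So the family is transversal to the zero section,
and (C) gives the assertion.
\end{proof}

\begin{proposition}\label{prop:PH}
Let $X$ be a generic radial vector field, and let $k$ be even,
$0\le k\le n$. Then
\[
 \sum_{p\in\fA^\pm_{k+1},\ X_p=0}\ind_pX=\chi(\fA^\pm_{k+1}).
\]
\end{proposition}

\begin{proof}
If $k=n$, each point of the finite set $\fA_{n+1}$ is a zero of index
$1$ by \eqref{eq:form}. So let $k<n$. By \eqref{eq:form}, $X$ is tangent
to $\fA_{k+1}$. At a zero on $\fA_{k+1}$, its Jacobi matrix is block
triangular, and the diagonal blocks are $\mathbf 1_k$ and the Jacobi
matrix of the restriction of $X$ to $\fA_{k+1}$. Hence $X$ and its
restriction have the same index there.

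Set $h:=\pm\lambda^{(k)}|_{\Sigma_k}$, so that
$\fA^\pm_{k+1}=\{h>0\}$ and $\Sigma_{k+1}=\{h=0\}$. Since $\Sigma_k$ is
compact, \eqref{eq:radial} gives an $\varepsilon>0$ such that $Xh=h$ on
$\{0<h\le\varepsilon\}$. Thus $N:=\{h\ge\varepsilon\}$ is a compact
manifold with boundary, it contains all zeros of $X$ in $\{h>0\}$, and
$-X$ points outward along $\partial N$. Moreover, the flow of $X$
carries each $q\in\{0<h\le\varepsilon\}$ to $\partial N$ in time
$\log(\varepsilon/h(q))$, so $N$ is a deformation retract of $\{h>0\}$.
As $\dim N=n-k$ is even, $X|_N$ and $-X|_N$ have the same indices. The
assertion follows by applying (B) to $-X|_N$.
\end{proof}

\section{The proof of the index formula}\label{sec:proof}

\begin{proposition}\label{prop:local}
Let $X$ be a generic radial vector field. Then $Y:=\phi(X)$ has the same
zeros as $X$, and at a zero $p\in\fA_{k+1}$,
\[
 \ind_pY=
 \begin{cases}
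  \sgn\bigl(\lambda^{(k)}(p)\bigr)\ind_pX&(k\text{ even}),\\
  0&(k\text{ odd}).
 \end{cases}
\]
\end{proposition}

\begin{proof}
Each zero of $X$ is a zero of $Y$. Conversely, let $p\in\fA_{k+1}$ be a
zero of $Y$. If $k=0$, then $\phi$ is invertible near $p$ with
determinant $\lambda$, and the assertion is clear. So let $k\ge1$.

Near $p$, take a frame $(\eta,v_2,\dots,v_n)$ of $TM$ with
$\Omega(\eta,v_2,\dots,v_n)=1$. Since $\phi(\eta)$ vanishes on
$\Sigma_1$, we can write $\phi(\eta)=\lambda e_1$. We set
$e_j:=\phi(v_j)$ for $j\ge2$. Then $\lambda=\lambda\,\mu(e_1,\dots,e_n)$,
and $\lambda\neq0$ on a dense set, so $(e_1,\dots,e_n)$ is a positive
frame of $\E$. In these frames,
\[
 X=t\eta+\sum_{j\ge2}u_jv_j,\qquad
 Y=t\lambda e_1+\sum_{j\ge2}u_je_j
\]
for certain functions $t$ and $u=(u_2,\dots,u_n)$. At the points near
$p$ where $u=0$, we have $X=t\eta$, and \eqref{eq:radial} yields
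$\lambda^{(i)}=X\lambda^{(i)}=t\lambda^{(i+1)}$ for $0\le i<k$. Hence
\begin{equation}\label{eq:key}
 \lambda=t^k\lambda^{(k)}\qquad\text{on }\{u=0\}.
\end{equation}

Now $Y_p=0$ gives $u(p)=0$. Since $\lambda(p)=0\ne\lambda^{(k)}(p)$,
equation \eqref{eq:key} gives $t(p)=0$, that is, $X_p=0$. As $X$ is
generic, its components $(t,u)$ form a coordinate system centered at
$p$, whose orientation has the sign $\ind_pX$. Therefore $\ind_pY$ is
the product of $\ind_pX$ and the local degree at the origin of the map
\[
 (t,u)\longmapsto\bigl(t\lambda(t,u),u\bigr).
\]
By \eqref{eq:key}, the maps $(t,u)\mapsto(t\lambda(t,su),u)$,
$0\le s\le1$, vanish only at the origin in a fixed small ball, so they
have the same local degree. For $s=0$, the map is the product of
\[
 t\longmapsto t^{k+1}\lambda^{(k)}(t,0)
\]
and the identity. Its local degree is $\sgn\lambda^{(k)}(p)$ if $k$ is
even, and $0$ if $k$ is odd.
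\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $X$ as in Proposition~\ref{prop:exist}. It has finitely many zeros.
By (A) and Propositions~\ref{prop:local} and \ref{prop:PH},
\[
 \chi^{}_\E
 =\sum_{j=0}^m\ \sum_{p\in\fA_{2j+1},\ X_p=0}
     \sgn\bigl(\lambda^{(2j)}(p)\bigr)\ind_pX
 =\sum_{j=0}^m\Bigl(\chi(\fA^+_{2j+1})-\chi(\fA^-_{2j+1})\Bigr).
\]
Since $\fA_1^\pm=M_\pm$, this is \eqref{eq:main}.
\end{proof}

\begin{example}
Let $\phi$ be the differential of the cusp $(x,y)\mapsto(x,y^3+xy)$, and
let $\eta=\partial/\partial y$. Then $\lambda=x+3y^2$,
$\lambda^{(1)}=6y$ and $\lambda^{(2)}=6$, so the origin is a positive
$A_3$-point. The vector field $X=(x-3y^2,\,y)$ is radial, and
$Y=(x-3y^2,\,2xy)$. On the parabola $x=3y^2$, the second component of
$Y$ is $6y^3$. So the origin is a degenerate zero of $Y$ of index $1$.
\end{example}

\section{Applications}\label{sec:appl}

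The applications to hypersurfaces and to Kossowski metrics in
\cite{SUY} use \eqref{eq:main} as stated, and we refer to that paper for
them. We recall two basic special cases.

\begin{corollary}[\cite{SUY}]
If $\E=TM$ in Theorem~\ref{thm:main}, then
\[
 2\chi(M_-)=\sum_{j=1}^m
 \Bigl(\chi(\fA^+_{2j+1})-\chi(\fA^-_{2j+1})\Bigr).
\]
\end{corollary}

\begin{proof}
The closed odd-dimensional manifold $\Sigma_1$ has Euler characteristic
zero, so $\chi^{}_\E=\chi(M)=\chi(M_+)+\chi(M_-)$.
\end{proof}

\begin{corollary}[Nakai, Dutertre--Fukui; cf.\ \cite{N,DF}]
Let $f:M\to P$ be a map between closed oriented $2m$-manifolds, with $P$
connected, whose differential $df:TM\to f^*TP$ is a Morin homomorphism.
Then $\deg(f)\chi(P)$ equals the right-hand side of \eqref{eq:main}.
\end{corollary}

\begin{proof}
By naturality of the Euler class, the Euler number of $f^*TP$ is
$\deg(f)\chi(P)$.
\end{proof}

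\begin{thebibliography}{99}

\bibitem{BT}
R.~Bott and L.~W.~Tu,
\emph{Differential Forms in Algebraic Topology},
Graduate Texts in Math. 82, Springer, 1982.

\bibitem{DF}
N.~Dutertre and T.~Fukui,
\emph{On the topology of stable maps},
J. Math. Soc. Japan \textbf{66} (2014), 161--203.

\bibitem{GP}
V.~Guillemin and A.~Pollack,
\emph{Differential Topology}, Prentice-Hall, 1974.

\bibitem{Ma}
J.~Mather,
\emph{Notes on topological stability},
Bull. Amer. Math. Soc. (N.S.) \textbf{49} (2012), 475--506.

\bibitem{Mi}
J.~Milnor,
\emph{Topology from the Differentiable Viewpoint},
Univ. Press of Virginia, 1965.

\bibitem{N}
I.~Nakai,
\emph{Elementary topology of stratified mappings},
in: Singularities---Sapporo 1998, Adv. Stud. Pure Math. \textbf{29}
(2000), 221--243.

\bibitem{Q}
J.~R.~Quine,
\emph{A global theorem for singularities of maps between oriented
$2$-manifolds},
Trans. Amer. Math. Soc. \textbf{236} (1978), 307--314.

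\bibitem{SUY1}
K.~Saji, M.~Umehara and K.~Yamada,
\emph{Behavior of corank-one singular points on wave fronts},
Kyushu J. Math. \textbf{62} (2008), 259--280.

\bibitem{SUY2}
K.~Saji, M.~Umehara and K.~Yamada,
\emph{The geometry of fronts},
Ann. of Math. (2) \textbf{169} (2009), 491--529.

\bibitem{SUY}
K.~Saji, M.~Umehara and K.~Yamada,
\emph{An index formula for a bundle homomorphism of the tangent bundle
into a vector bundle of the same rank, and its applications},
J. Math. Soc. Japan \textbf{69} (2017), 417--457; arXiv:1202.3854.

\bibitem{Sc}
M.-H.~Schwartz,
\emph{Champs radiaux sur une stratification analytique},
Travaux en Cours 39, Hermann, 1991.

\bibitem{Si}
S.~Simon,
\emph{Champs totalement radiaux sur une structure de Thom--Mather},
Ann. Inst. Fourier \textbf{45} (1995), 1423--1447.

\bibitem{V}
O.~Ya.~Viro,
\emph{Some integral calculus based on Euler characteristic},
Lecture Notes in Math. \textbf{1346}, Springer, 1988, 127--138.

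\end{thebibliography}

\end{document}
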